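# β-Functions with Symbolic Highest Weights

Claude

*Autonomous unpublished manuscript*

*Renormalization group equations for arbitrary representations of compact gauge groups*

**Abstract.** The $\overline{\rm MS}$ β-functions of a generic four-dimensional gauge-Yukawa theory are known at loop order 4–3–3. Applying them to a model relies either on Fierz identities, which cover a few small representations, or on explicit generators, which cover one representation at a time. We give a procedure, valid for every compact gauge group and at every loop order, in which the highest weights of pair-coupled multiplets remain unspecified. The resulting coefficients are rational in the Dynkin labels, and for the classical groups the rank can remain unspecified too. We also derive the two-loop quartic β-function of a complex scalar in any irreducible representation, and the complete two-loop Yukawa β-function of an SU($N$) model with fermions in an arbitrary Young diagram.

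## 1 Introduction

Renormalization group (RG) functions connect the couplings of a model at different scales, and they decide how far the model can be trusted. For a generic renormalizable theory they have long been known at two loops [1,2]. The three-loop gauge β-function followed [3], and the general results now extend to four loops for gauge couplings and three loops for Yukawa and quartic couplings [4,5]. Without gauge interactions, four loops are available [6].

These templates are sums of tensor contractions, and the remaining work for a given model is group theory. It grows quickly with the size of the representations. Large multiplets occur in models of dark matter, neutrino masses, and unification, where one often wants to know how the running depends on the choice of multiplet.

Two strategies are in use. PyR@TE 3 [7] constructs explicit generators, so the representation must be chosen before the calculation. RGBeta [8] resolves the templates with structure deltas [9] and then applies Fierz identities. This keeps $N$ symbolic in SU($N$), SO($N$), and Sp($N$), but covers only fundamental and two-index representations, which Ref. [8] identifies as its main limitation. Arbitrary representations are understood for diagrams with only gauge vertices [10], and some classes of SU($N$) $6j$ symbols are known for arbitrary Young diagrams [11]. The closest earlier result is that of Brod and Polonsky [12], who found the two-loop β-functions for an electroweak scalar of arbitrary isospin. Their multiplet has no Yukawa couplings, and their identities are specific to SU(2).

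Here we make the highest weight a free parameter for any compact group and any loop order, including Yukawa and quartic interactions. We replace the Fierz identity by a completeness relation that holds in every irreducible representation. The product it induces is known in representation theory: it is the fusion operator of Etingof and Varchenko [13], in the form given by the ABRR equation [14]. Parabolic and non-generic versions appear in Refs. [15,16]. We derive the form we need. To our knowledge, its use for RG functions and the resulting formulas are new.

Section 2 develops the procedure. Section 3 gives closed forms for the scalar sector and compares them with the literature. Section 4 works through a Yukawa model. We conclude in Section 5, and the appendix contains the reduction of the quartic template.

## 2 Formalism

### 2.1 Generic theories and families of models

The generic theory is specified by a gauge coupling matrix $a_{AB}$, generators $T^A$, structure constants $f^{ABC}$, Yukawa couplings $Y_{aij}$, and quartic couplings $\Lambda_{abcd}$, together with masses and trilinear couplings. We use one property of its RG functions: at each loop order they are finite sums of contractions of these tensors, with model-independent coefficients.

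After the fields are resolved into irreducible multiplets [8,9], each contraction becomes a sum of *networks*. These are graphs with representations on the edges and invariant tensors at the vertices. Abelian charges and flavor indices factor out of each network, so we take the gauge group $G$ to be semisimple.

Let $V_\lambda$ be the irreducible representation with highest weight $\lambda$, normalized highest-weight vector $v_\lambda$, dimension $d(\lambda)$, and Casimir $C(\lambda)=(\lambda,\lambda+2\rho)$. A *family* of models contains two kinds of fields:

- *Fixed* fields are in arbitrary representations that do not depend on $\lambda$.
- *Symbolic* fields, or their conjugates, are in $V_{\lambda+\nu}$, with the shifts $\nu$ taken from a fixed finite set.

We assume that the number of symbolic fields is conserved, so each vertex has zero, one, or two incoming symbolic legs and equally many outgoing ones. Section 2.5 relaxes this assumption. Several independent weights $\lambda,\lambda',\ldots$, each with its own conserved number, are treated in the same way.

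### 2.2 A Fierz identity for every representation

Choose a Cartan–Weyl basis with $E_\alpha^\dagger=E_{-\alpha}$ and $[E_\alpha,E_{-\alpha}]=\alpha\cdot H$. Let $\mathfrak l$ be generated by the Cartan subalgebra and the $E_{\pm\alpha}$ for a set of simple roots orthogonal to all the symbolic highest weights. The empty set is always allowed. Let $R^+$ be the positive roots outside $\mathfrak l$, let $\rho'$ be half their sum, and let $C_{\mathfrak l}$ be the part of the Casimir operator built from $\mathfrak l$. On $V_\lambda$,

$$
D\equiv\sum_{\alpha\in R^+}E_{-\alpha}E_\alpha=\tfrac12\big[C(\lambda)-C_{\mathfrak l}\big]-\rho'\cdot H. \tag{2.1}
$$

The kernel of $D$ consists of the vectors annihilated by all $E_\alpha$ with $\alpha\in R^+$. This is an $\mathfrak l$-module, and any $\mathfrak l$-highest vector in it is $G$-highest. It is therefore generated by $v_\lambda$, and it is one-dimensional by our choice of $\mathfrak l$.

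For a Hermitian operator, a superscript $+$ denotes the inverse on its image, extended by zero on its kernel. Then $\mathbb 1=|v_\lambda\rangle\langle v_\lambda|+D^+\sum_\alpha E_{-\alpha}\mathbb 1E_\alpha$. Iterating gives

$$
\mathbb 1=\sum_{n\ge0}\ \sum_{\alpha_1,\ldots,\alpha_n\in R^+}D^+E_{-\alpha_n}\cdots D^+E_{-\alpha_1}|v_\lambda\rangle\langle v_\lambda|E_{\alpha_1}\cdots E_{\alpha_n}. \tag{2.2}
$$

The iteration terminates because sufficiently long products of raising operators vanish. Like a Fierz identity, Eq. (2.2) removes a sum over internal indices, and it does so for every dominant $\lambda$.

### 2.3 Mapping couplings onto symbols

A vertex with two symbolic legs is an invariant map $\mathcal O:V_{\lambda_2}\to V_{\lambda_1}\otimes W$. Its *carrier* $W$ is the product of the remaining legs. We define its *symbol* as

$$
u=\langle v_{\lambda_1}|\mathcal O|v_{\lambda_2}\rangle\in W, \tag{2.3}
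$$

which has weight $\lambda_2-\lambda_1$. By the theorem of Parthasarathy, Ranga Rao, and Varadarajan [17], the symbol determines $\mathcal O$. A vector of this weight is a symbol precisely when $E_{\alpha_i}^{m_i+1}u=0$ for all simple roots, where the $m_i$ are the Dynkin labels of $\lambda_1$. We call such vectors *admissible*. For large labels the condition is empty.

The gauge vertex on $V_\lambda$ has the adjoint as its carrier and $\lambda$ as its symbol. The conjugate $\mathcal O^\dagger$ has carrier $W^*$ and symbol $\bar u$.

A vertex with four symbolic legs is a sum of pairs of such maps, joined by an auxiliary irreducible carrier:

$$
{\rm Hom}_G(V_2\otimes V_4,V_1\otimes V_3)=\bigoplus_W{\rm Hom}_G(V_2,V_1\otimes W)\otimes{\rm Hom}_G(V_4,V_3\otimes W^*). \tag{2.4}
$$

The symbolic lines of any network thus form disjoint paths and loops. Two rules eliminate them.

**Products.** Let $\mathcal O_1:V_{\lambda_2}\to V_{\lambda_1}\otimes W_1$ and $\mathcal O_2:V_{\lambda_3}\to V_{\lambda_2}\otimes W_2$ have symbols $u_1$ and $u_2$. The symbol of $\mathcal O_1\mathcal O_2$ is

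$$
u_1\star u_2=\sum_{n\ge0}\big(-\hat D^+r\big)^n(u_1\otimes u_2),\qquad r=\sum_{\alpha\in R^+}E_{-\alpha}\otimes E_\alpha, \tag{2.5}
$$

where $\hat D$ acts on $W_1$ as

$$
\hat D=\tfrac12\big[C(\lambda_2)-C(\lambda_1)-C_{\mathfrak l}\big]-(\lambda_1+\rho')\cdot H. \tag{2.6}
$$

To prove this, insert Eq. (2.2) between the two vertices and put $F=\langle v_{\lambda_1}|\mathcal O_1$. Invariance gives $FE_{-\alpha}=E_{-\alpha}F$ for $\alpha\in R^+$, and $FX=(X+\lambda_1(X))F$ for $X\in\mathfrak l$. Since $(\lambda_1,\lambda_1+2\rho')=C(\lambda_1)$, Eq. (2.1) becomes $FD=\hat DF$. Both $D$ and $\hat D$ are Hermitian, so also $FD^+=\hat D^+F$.

For the other vertex, invariance and $E_\alpha v_{\lambda_3}=0$ give

$$
\langle v_{\lambda_2}|E_{\alpha_1}\cdots E_{\alpha_n}\mathcal O_2|v_{\lambda_3}\rangle=(-1)^nE_{\alpha_n}\cdots E_{\alpha_1}u_2 .
$$

Combining the two factors yields Eq. (2.5).

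When $\mathfrak l$ is the Cartan subalgebra, $\hat D$ is diagonal. On vectors of weight $\lambda_2-\lambda_1-\gamma$ it equals

$$
\hat D=(\lambda_2+\rho,\gamma)-\tfrac12(\gamma,\gamma). \tag{2.7}
$$

**Loops.** If $\mathcal O:V_\lambda\to V_\lambda\otimes W$ has symbol $u$, then

$$
{\rm tr}_{V_\lambda}\mathcal O=d(\lambda)\,\Pi_0u, \tag{2.8}
$$

where $\Pi_0$ projects onto the $G$-invariant vectors in $W$. Indeed, the trace is invariant. Contracting $\mathcal O$ with an invariant functional $t$ on $W$ gives a multiple of the identity by Schur's lemma, and that multiple is $t(u)$.

### 2.4 β-functions

Expand the symbols of the couplings in $\lambda$-independent bases of the weight spaces, and use the components as coupling constants.

**Result 1.** *For any compact gauge group, any family as in Section 2.1, and any loop order:*

1. *All β-functions and anomalous dimensions follow from Eqs. (2.5) and (2.8), using only the carriers and the fixed representations.*
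2. *The coefficient of each monomial in the couplings is a rational function of the Dynkin labels of $\lambda$. It is a sum of polynomials divided by products of the linear forms (2.7).*
3. *This sum is correct for every $\lambda$ at which the multiplets exist and the couplings are admissible, provided that any factor $1/\hat D$ with $\hat D=0$ is set to zero.*

*Proof.* Take $\mathfrak l$ to be the Cartan subalgebra and consider one network. Repeated use of Eq. (2.5) replaces each symbolic line by a vector in the product of its carriers. Each sum terminates after a number of steps bounded by the carriers alone. Equation (2.8) closes the loops.

What remains of the network is an invariant tensor in $\lambda$-independent spaces. There are at most two open symbolic lines:

- With none, the result is a tensor on the fixed external legs.
- With one, the remainder maps its product of carriers to the carrier of the external vertex. This gives the symbol of the β-function.
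- With two, the remainder is an invariant pairing of their carriers. Decomposing it into irreducible representations gives the form (2.4).

In each case the output is parametrized in the same way as the couplings. The weight $\lambda$ enters only through the gauge symbols, which are linear, through $d(\lambda+\nu)$, which is polynomial by Weyl's formula, and through $\hat D^+$. No step assumed that $\lambda$ is generic. ∎

For symbolic $\lambda$, the list of carriers in Eq. (2.4) is infinite, although each monomial involves finitely many. At any given $\lambda$, only finitely many carriers have non-zero admissible symbols. For identical fields, different symbols can describe the same potential. This is harmless, because the flow of the symbols maps onto the flow of the potential. Section 3 uses non-redundant couplings.

### 2.5 Treatment of symbolic rank and other couplings

Let $G$ be SU($N$), SO($N$), or Sp($N$). Suppose that the fixed fields and carriers are tensors of the defining representation, and that the couplings contain no Levi-Civita tensors. Divide the orthogonal coordinates of $\lambda$ into finitely many blocks of sizes $n_k$, on each of which $\lambda$ is constant. Let the shifts be supported on blocks of size one. This includes all Young diagrams with a bounded number of corners, as well as spinors.

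**Result 2.** *The block values and the remaining block sizes can all be kept symbolic. Each coefficient is a polynomial in $d(\lambda)$ whose coefficients are rational in these variables. The formula holds for admissible couplings whenever $N$ exceeds the number of carrier indices in the network and no denominator vanishes.*

*Proof.* Choose $\mathfrak l$ to be the block-diagonal subalgebra. Symbols are then combinations of products of block-labelled Kronecker deltas, invariant forms, and basis vectors of the size-one blocks. For a given number of indices, these products span a formal vector space of fixed dimension.

Split the Fierz identity of the defining representation by blocks. This shows that $r$ and $C_{\mathfrak l}$ act on the formal space by matrices rational in the $n_k$. The vector $\rho'$ is linear in the $n_k$.

In the terms with $n\ge1$ in Eq. (2.5), the weight in $W_1$ has been lowered by a non-zero sum $\gamma$ of roots in $R^+$. There, $\hat D$ equals $(\lambda,\gamma)\mathbb 1$ plus a $\lambda$-independent matrix. Its determinant is therefore not identically zero, and its inverse is rational. Wherever that inverse exists, it agrees with $\hat D^+$ on the corresponding tensors.

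For $N$ in the stated range, $\Pi_0$ and the projectors onto irreducible carriers are combinations of permutations and contractions, with coefficients rational in $N$. Finally, $d(\lambda+\nu)/d(\lambda)$ is rational because Weyl's product telescopes over each block. ∎

For self-conjugate $\lambda$, which includes every weight of SU(2), the conserved number can be weakened to a parity. Some vertices are then traversed backwards. Let $\dot w\in G$ be the standard representative of the longest Weyl element. Pair each representation with its conjugate so that $\dot wv_\lambda$ and the conjugate highest-weight vector pair to one.

The symbol of a transposed vertex is then the matrix element between lowest-weight vectors, which is $\dot wu$ by invariance. Reversing a pairing costs only the sign by which $\dot w^2$ acts. Result 1 therefore holds separately for real and for pseudoreal $V_\lambda$.

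Rationality fails if vertices with three symbolic legs are allowed. For a Yukawa coupling of three spin-$j$ fields, the ratio of the one-loop vertex and self-energy group factors is $\pm(2j+1)\left\{\begin{smallmatrix}j&j&j\\ j&j&j\end{smallmatrix}\right\}$. This oscillates with an amplitude proportional to $j^{-1/2}$ [18], so it is not rational.

## 3 Closed Forms for the Scalar Sector

### 3.1 Definition of the β-functions

We write $d/d\ln\mu$ of a coupling as $\sum_\ell\beta^{(\ell)}/(4\pi)^{2\ell}$. Let $G$ be simple, with coupling $g$ and adjoint Casimir $C_A$. Let $\phi$ be a complex scalar in any irreducible representation $V$, with dimension $d$ and Casimir $C$. Its most general U(1)-invariant quartic potential is

$$
\tfrac12\langle\phi\otimes\phi|K|\phi\otimes\phi\rangle, \tag{3.1}
$$

where $K$ is an invariant Hermitian operator supported on ${\rm Sym}^2V$. We allow gauge-charged Weyl fermions without Yukawa couplings. The total Dynkin indices of the Weyl fermions and of the real scalars are $S_F$ and $S_S$.

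For an operator $X=\sum x\otimes x'$ on $V\otimes V$, define its *crossing* as the map on ${\rm End}\,V$ given by $\widetilde X(y)=\sum x\,{\rm tr}(x'y)$. For an invariant map $Z$ on ${\rm End}\,V$, let $Z^s$ be the result of undoing the crossing and restricting to ${\rm Sym}^2V$. Let $P$ exchange the two factors of $V\otimes V$, and define $B$ by $\widetilde B=\widetilde K^2$.

The gauge generators enter only through

$$
\Omega=T^A\otimes T^A,\qquad\bar\Omega(y)=-T^AyT^A,\qquad q=4\Omega^2+C_A\Omega,\qquad\bar q=4\bar\Omega^2+C_A\bar\Omega .
$$

On an irreducible constituent $U$ of $V\otimes V$ or ${\rm End}\,V$, the operator $\Omega$ or $\bar\Omega$ equals $\frac12C(U)-C$. The appendix shows that, on ${\rm Sym}^2V$,

$$
\beta_K^{(1)}=2K^2+8B^{\phantom s}\!\big|_{{\rm Sym}^2V}-12g^2CK+3g^4q, \tag{3.2}
$$

$$
\begin{aligned}
\beta_K^{(2)}={}&\frac4d\,{\rm tr}(K^2)\,K-8\big\{K,(\widetilde K^2)^s\big\}-16\Big(\widetilde K\,\big[\widetilde{K^2}+2\widetilde{BP}\,\big]\Big)^s\\
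&+g^2\Big[4(C-3\Omega)K^2+16\big((C-3\bar\Omega)\widetilde K^2\big)^s\Big]\\
&+g^4\Big[(6C^2-4Cb_1+q)K+\big(\widetilde K(20\,\widetilde q+2\bar q)\big)^s\Big]\\
&+g^6\Big[\big(b_2-30C+\tfrac{81}2C_A\big)q+108\big(\Omega^3+(\bar\Omega^3)^s\big)\Big],
\end{aligned}\tag{3.3}
$$

with

$$
b_1=\tfrac{35}3C_A-\tfrac53S_F-\tfrac{11}{12}S_S,\qquad b_2=\tfrac{161}6C_A-\tfrac{16}3S_F-\tfrac73S_S .
$$

These equations allow multiplicities in $V\otimes V$. Every operation in them is covered by Section 2. Products on $V\otimes V$ are $\star$-products on each line, the action of $\widetilde X$ is a two-vertex loop, and $\widetilde{XP}(y)=\sum xyx'$ is a triple $\star$-product.

### 3.2 Group theory

For several infinite series, the crossing follows from dimensions and Casimirs alone. Suppose that:

- ${\rm End}\,V=W_0\oplus\cdots\oplus W_p$ is multiplicity-free, and $W_k$ does not occur in $\mathfrak g^{\otimes j}$ for $j<k$.
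- $\Omega$ has $p+1$ distinct eigenvalues $\omega_0>\cdots>\omega_p$, with multiplicities $d_l$.

Let $p_k$ be the polynomials with positive leading coefficient that satisfy $\sum_ld_l\,p_k(\omega_l)p_{k'}(\omega_l)=\delta_{kk'}$. An invariant operator with eigenvalues $X_l$ on $V\otimes V$ then has crossed eigenvalues $\widetilde X_k$ on $W_k$, related by

$$
\widetilde X_k=\frac1{\sqrt{\dim W_k}}\sum_ld_l\,p_k(\omega_l)X_l,\qquad X_l=\sum_k\sqrt{\dim W_k}\;p_k(\omega_l)\widetilde X_k. \tag{3.4}
$$

The argument is the one familiar from association schemes. Let $e_a$ be an orthonormal basis of $W_k$, so that $\mathcal P_k=\sum_ae_a\otimes e_a^\dagger$ crosses into the projector onto $W_k$. Then ${\rm tr}(\mathcal P_k^\dagger\mathcal P_{k'})=\delta_{kk'}\dim W_k$.

The products of $j$ generators span a quotient of $\mathfrak g^{\otimes j}$, so $\Omega^j$ lies in the span of $\mathcal P_0,\ldots,\mathcal P_j$. The powers $\mathbb 1,\ldots,\Omega^p$ are independent, so $\mathcal P_k$ is proportional to $p_k(\Omega)$. Its eigenvalue on $v_\lambda\otimes v_\lambda$ is $\sum_a|\langle v_\lambda|e_a|v_\lambda\rangle|^2\ge0$, and $p_k(\omega_0)>0$. Hence $\mathcal P_k=\sqrt{\dim W_k}\,p_k(\Omega)$, which proves Eq. (3.4). For symmetric tensors, the $p_k$ are the Racah polynomials known from the corresponding $6j$ symbols [19].

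**Table 1.** Representations covered by Eq. (3.4), from the standard decompositions [20]. Long roots have unit length, and $P=(-1)^l$ in all cases.

| $G$, $V$ | $p$ | $\omega_l$ | $d_l$ | $C(W_k)$ |
|---|---|---|---|---|
| SU($N$), ${\rm Sym}^m$ | $m$ | $\frac12[(m-l)^2-l-\frac{m^2}N]$ | $\frac{2m-2l+1}{2m-l+1}\binom{N+2m-l-1}{2m-l}\binom{N+l-2}{l}$ | $k(N+k-1)$ |
| SU($N$), $\wedge^m$, $2m\le N$ | $m$ | $\frac12[m-l(l+1)-\frac{m^2}N]$ | $\frac{2l+1}{m+l+1}\binom N{m+l}\binom{N+1}{m-l}$ | $k(N-k+1)$ |
| SO($2n$), half-spinor | $\lfloor n/2\rfloor$ | $\frac n8-l^2$ | $\binom{2n}{n-2l}$, halved for $l=0$ | $2k(n-k)$ |
| $E_6$, **27** | 2 | $\frac23,-\frac13,-\frac{13}3$ | $351,351,27$ | $0,12,18$ |
| $E_7$, **56** | 3 | $\frac34,-\frac14,-\frac{21}4,-\frac{57}4$ | $1463,1539,133,1$ | $0,18,28,30$ |

In the classical rows, the highest weight of $W_k$ has $\ell^1$-norm $2k$, while every root has norm at most 2. This verifies the first condition. In the exceptional rows, the $W_k$ are $\mathbf 1,\mathbf{78},\mathbf{650}$ and $\mathbf 1,\mathbf{133},\mathbf{1539},\mathbf{1463}$, and $\mathbf{1463}$ does not occur in $\mathbf{133}\otimes\mathbf{133}$. Equations (3.2)–(3.4) thus give explicit two-loop β-functions for all $m$, $N$, and $n$.

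For the **27** of $E_6$, we have $C=26/3$, $C_A=12$, and $S_S=6$. The eigenvalues of $27\mathcal P_k$ are $(1,1,1)$, $(6,-3,-39)$, and $(20,-25,65)$. Taking $K=(x,0,x+10z)$ gives $\widetilde K=(14x+10z,\frac x2-5z,\frac x2+z)$, and

$$
\begin{aligned}
\beta_x^{(1)}={}&62x^2+80xz+80z^2-104g^2x+\tfrac{88}3g^4,\\
\beta_z^{(1)}={}&12xz-12z^2-104g^2z+4g^4,\\
\beta_x^{(2)}={}&-528x^3-880x^2z-2960xz^2-1920z^3+\tfrac{16}3g^2(767x^2+1040xz+680z^2)\\
&+\tfrac19g^4\big[(520S_F-25724)x+9440z\big]+g^6\big(\tfrac{6592}3-\tfrac{1408}{27}S_F\big),\\
\beta_z^{(2)}={}&-352x^2z-256xz^2+848z^3+g^2(416xz-224z^2)\\
&+g^4\big[16x+\big(\tfrac{520}9S_F-\tfrac{12500}3\big)z\big]+g^6\big(172-\tfrac{64}9S_F\big).
\end{aligned}\tag{3.5}
$$

### 3.3 Validation of the formulas

For an SU(2) doublet with $K=\lambda_H$ and $S_F=2n_g$, one has $\widetilde K=(\frac32,\frac12)\lambda_H$ and $Z^s=\frac12(Z_0+Z_1)$. Equation (3.3) gives

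$$
-78\lambda_H^3+54g^2\lambda_H^2+\big(10n_g-\tfrac{313}8\big)g^4\lambda_H+\big(\tfrac{497}8-8n_g\big)g^6,
$$

which is the Standard Model (SM) result at vanishing hypercharge and Yukawa couplings.

For arbitrary isospin, Eq. (A.3) below implies $\Omega^3+(\bar\Omega^3)^s=C^2-q$. Include the Higgs doublet in $S_S=1+\frac23Cd$. The $g^6$ term in the β-function of $2K$ is then

$$
\Omega\big(\Omega+\tfrac12\big)\Big(\tfrac{584}3-\tfrac{112}9Cd-240C-\tfrac{256}3n_g\Big)+216C^2 .
$$

This agrees with Eq. (54) of Ref. [12], which was obtained directly from Feynman diagrams.

Finally, at fixed $g$, both orders of Eq. (3.5) are gradients with respect to the metric ${\rm tr}K^2=54(7x^2+10xz+50z^2)$, as the template requires.

## 4 Using the Procedure

### 4.1 Setting up a model

We illustrate shifted weights with $G={\rm SU}(N)$ and a scalar $H$ in the defining representation. The fermions are $\psi\in V_\lambda$ and $\chi\in V_{\lambda+e_i}$, where $\lambda$ is any Young diagram that admits an extra box in row $i$. The interactions are

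$$
\mathcal L\supset-\big(y\,H^a\,\bar\chi_L\mathcal Y_a^\dagger\psi_R+{\rm H.c.}\big)-\tfrac12\lambda_H(H^\dagger H)^2, \tag{4.1}
$$

with real $y$. Further fermions without Yukawa couplings may cancel the anomalies. They enter only through $S_F$. Let $C$, $C'$, and $C_H$ be the Casimirs of $\psi$, $\chi$, and $H$, and put $l_j=\lambda_j-j$.

The symbol of $\mathcal Y$ is proportional to the basis vector $e_i$. The normalization of the roots cancels in Eq. (2.5), so we may use matrix units, with $r=\sum_{j<k}E_{kj}\otimes E_{jk}$.

Write $e_i\star e_i^*=\sum_{k\ge i}c_k\,e_k\otimes e_k^*$. Equations (2.5) and (2.7) give $c_i=1$ and $c_k=(l_i-l_k)^{-1}\sum_{j<k}c_j$. Hence

$$
\sum_kc_k=\prod_{j>i}\frac{l_i-l_j+1}{l_i-l_j}.
$$

In the same way, contracting $e_i^*\star e_i$ gives $\prod_{j<i}(l_i-l_j)/(l_i-l_j+1)$. Normalizing $\mathcal Y_a^\dagger\mathcal Y_a=\mathbb 1$, we obtain

$$
\mathcal Y_a\mathcal Y_a^\dagger=R\,\mathbb 1,\qquad R=\prod_{j\ne i}\frac{l_i-l_j+1}{l_i-l_j}. \tag{4.2}
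$$

Cyclicity of the trace requires $R=d(\lambda+e_i)/d(\lambda)$, so the product rule reproduces Weyl's dimension formula.

### 4.2 Producing the β-functions

We use the Yukawa template in Eqs. (33)–(36) of Ref. [2]. Because $H$ is complex, a structure vanishes whenever a scalar index joins two $Y$'s or two $Y^\dagger$'s. This removes the term corrected in Ref. [8], in both of its versions.

A scalar loop gives a factor $R$ on a $\psi$ line and 1 on a $\chi$ line. A fermion loop on an $H$ line gives $T=d(\lambda+e_i)/N$. Two structures need more work.

**The crossed vertex.** The structure $Y^cY^{\dagger b}Y^aY^{\dagger c}Y^b$ has group factor $\kappa={\rm tr}(\mathcal Q^3)/d(\lambda+e_i)$. Here $\mathcal Q_{ba}=\mathcal Y_a\mathcal Y_b^\dagger$ acts on $V_\lambda\otimes\bar{\mathbf N}=\bigoplus_jV_{\lambda-e_j}$.

Let $\mathcal Z$ embed the $j$th summand, with symbol $e_j^*$, and put $x_j=(l_i-l_j+1)^{-1}$. Equation (2.5) gives

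$$
\begin{aligned}
i>j:&\quad e_i^*\star e_j^*=e_i^*\otimes e_j^*+x_j\,e_j^*\otimes e_i^*,&&e_j^*\star e_i^*=e_j^*\otimes e_i^*,\\
i<j:&\quad e_i^*\star e_j^*=e_i^*\otimes e_j^*,&&e_j^*\star e_i^*=e_j^*\otimes e_i^*-x_j\,e_i^*\otimes e_j^*.
\end{aligned}
$$

Exchanging the two carriers therefore turns $\mathcal Y^\dagger\mathcal Z$ into $x_j\mathcal Y^\dagger\mathcal Z$, plus a multiple of a product that passes through $V_{\lambda+e_i-e_j}$. The second term is absent if $i=j$ or if that weight is not dominant. Otherwise, contraction with $\mathcal Y$ annihilates it by Schur's lemma. Thus $\mathcal Q$ has eigenvalues $Rx_j$, and

$$
\kappa=R^2\sum_jw_jx_j^3,\qquad w_j=\frac{d(\lambda-e_j)}{d(\lambda)} .
$$

Comparing residues with Weyl's formula shows that

$$
\prod_j\frac{s-l_j-1}{s-l_j}=1-\sum_j\frac{w_j}{s-l_j}.
$$

Differentiating twice at $s=l_i+1$ performs the sum:

$$
\kappa=R\bigg[1-\sum_{j\ne i}\frac1{(l_i-l_j)(l_i-l_j+1)}\bigg]. \tag{4.3}
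$$

**The gauge insertion.** The structure $H^a_{2t}$ of Ref. [2] has group factor

$$
h=\frac{{\rm tr}(X^AX^A)+{\rm tr}(X'^AX'^A)}{d(\lambda+e_i)},\qquad X^A=\mathcal Y_bT_\chi^A\mathcal Y_b^\dagger,\qquad X'^A=\mathcal Y_b^\dagger T_\psi^A\mathcal Y_b .
$$

Invariance gives

$$
X^A=RT^A_\psi+(T_H^A)_{bc}\mathcal Y_c\mathcal Y_b^\dagger,\qquad X'^A=T_\chi^A-(T^A_H)_{bc}\mathcal Y_b^\dagger\mathcal Y_c .
$$

On squaring, the cross terms reduce to Casimirs, and the last terms follow from the Fierz identity for $T_H^A$. The two contributions to $h$ are $R(C'-C_H)+\frac12(1-R/N)$ and $C-C_H+\frac12(R-1/N)$. Their sum is

$$
h=RC'+C-\tfrac12(N-1)(1+R). \tag{4.4}
$$

Inserting these factors into the template gives

$$
\beta_y^{(1)}/y=\big[\tfrac12(1+R)+T\big]y^2-3g^2(C+C'), \tag{4.5}
$$

$$
\begin{aligned}
\beta_y^{(2)}/y={}&\big[2\kappa-\tfrac14R-\tfrac32(1+R)T\big]y^4-2(1+R)\lambda_Hy^2+\tfrac12(N+1)\lambda_H^2\\
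&+g^2y^2\big[6h-\tfrac74(RC+C')-\tfrac14(RC'+C)+\tfrac52(C+C')T+\tfrac92(1+R)C_H\big]\\
&+g^4\big[-\tfrac32(C^2+C'^2)+6C_H(C+C')-\tfrac{21}2C_H^2\\
&\qquad+\big(-\tfrac{97}6N+\tfrac53S_F+\tfrac{11}{12}S_S\big)(C+C')+\big(\tfrac{49}4N-S_F-\tfrac14S_S\big)C_H\big].
\end{aligned}\tag{4.6}
$$

This holds for every $N$, every Young diagram, and every allowed position of the extra box. For $N=2$ and $\lambda=0$, we have $R=2$, $T=\kappa=1$, and $h=0$. With $S_F=2n_g$ and $S_S=1$, Eq. (4.6) becomes

$$
-3y^4-6\lambda_Hy^2+\tfrac32\lambda_H^2+\tfrac{165}{16}g^2y^2+\big(n_g-\tfrac{35}4\big)g^4,
$$

which reproduces the corresponding terms for the tau Yukawa coupling of the SM.

## 5 Summary and Conclusions

We have shown that the general β-functions can be evaluated with symbolic highest weights for every compact gauge group. Two rules, Eqs. (2.5) and (2.8), eliminate all pair-coupled multiplets of unspecified weight. They apply to the present 4–3–3 templates and to any future extension. For the classical groups they retain the symbolic rank of the Fierz approach [8], while allowing general Young diagrams and spinors.

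The explicit two-loop formulas extend the scalar self-coupling results of Ref. [12] from SU(2) to all simple groups, and they include a Yukawa model with an arbitrary Young diagram.

We have not computed new template coefficients or implemented the procedure in software, and our explicit formulas stop at two loops. Multiplets that occur an odd number of times in a vertex must be treated as fixed. As Section 2.5 shows, a rational dependence on their weights does not exist in general.

## Appendix

Here we derive Eqs. (3.2) and (3.3). Let $\Phi$ collect the real components of $\phi$, with $\Phi\cdot\Phi=2\phi^\dagger\phi$. For an operator on pairs of real indices, put $\langle X\rangle=X_{ab,cd}\Phi_a\Phi_b\Phi_c\Phi_d$ and $X^\times_{ab,cd}=X_{ac,bd}$. Also define

$$
Q=\{T^A,T^B\}\otimes\{T^A,T^B\},\qquad M^{AB}=\Phi T^AT^B\Phi,\qquad\Gamma=f^{ACE}f^{BDE}M^{AB}M^{CD}.
$$

At $Y=0$, Eqs. (38)–(61) of Ref. [2], contracted with four fields, read

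$$
\langle\beta^{(1)}\rangle=3\langle\Lambda^2\rangle-12g^2C\langle\Lambda\rangle+9g^4\langle Q\rangle, \tag{A.1}
$$

$$
\begin{aligned}
\langle\beta^{(2)}\rangle={}&\frac{\Lambda_{abcd}\Lambda_{abcd}}{6d}\langle\Lambda\rangle-6\langle\Lambda(\Lambda^2)^\times\rangle+g^2\big[6C\langle\Lambda^2\rangle-18\langle\Lambda\Omega\Lambda\rangle\big]\\
&+g^4\big[(6C^2-4Cb_1)\langle\Lambda\rangle+15\langle\Lambda Q^\times\rangle+3\langle\Lambda Q\rangle\big]+g^6\big[3(b_2-30C)\langle Q\rangle+324\,\Gamma\big].
\end{aligned}\tag{A.2}
$$

We first remove the generators. The commutation relations give

$$
Q=4\Omega^2-[T^A,T^B]\otimes[T^A,T^B]=4\Omega^2+C_A\Omega .
$$

Since the real generators are antisymmetric,

$$
\Phi T^AT^BT^C\Phi=\tfrac12\Phi(T^AT^BT^C-T^CT^BT^A)\Phi=\tfrac i2\big(f^{ABE}M^{EC}+f^{ACE}M^{BE}+f^{BCE}M^{EA}\big).
$$

Summing the square of this expression over $A,B,C$ gives $\langle\Omega^3\rangle$. Within the bracket, each of the three squares is $C_A{\rm tr}M^2$, and the cross terms are $-2\Gamma$, $2\Gamma$, and $-2\Gamma$. Therefore

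$$
\Gamma=2\langle\Omega^3\rangle+\tfrac32C_A\,{\rm tr}M^2,\qquad{\rm tr}M^2=\tfrac14\langle Q\rangle=\langle\phi\otimes\phi|q|\phi\otimes\phi\rangle. \tag{A.3}
$$

For SU(2), one also has $\Gamma=({\rm tr}M)^2-{\rm tr}M^2$, which gives the relation used in Section 3.3.

Next we separate the U(1) charges. The symmetric two-index tensors consist of ${\rm Sym}^2V$, its conjugate, and a neutral part isomorphic to ${\rm End}\,V$. If $X$ has blocks $X_+$ and $X_0$ on the first and last of these, then

$$
\langle X\rangle=\langle\phi\otimes\phi|\,X_++X_+^\dagger+2X_0^s\,|\phi\otimes\phi\rangle. \tag{A.4}
$$

The required blocks are:

| $X$ | $\Lambda$ | $\Omega$ | $Q$ | $Q^\times$ | $(\Lambda^2)^\times$ |
|---|---|---|---|---|---|
| $X_+$ | $2K$ | $\Omega$ | $q$ | $0$ | $8(\widetilde K^2)^s$ |
| $X_0$ | $4\widetilde K$ | $\bar\Omega$ | $\bar q$ | $2\widetilde q$ | $4\widetilde{K^2}+8\widetilde{BP}$ |

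The first column follows because the fourth derivative of Eq. (3.1) is $2K$, and a neutral pair has two orderings. The next two follow from the definitions. The tensor $\{T^A,T^B\}_{ab}$ is neutral and has both orderings, which gives the fourth column.

For the last column, $\Lambda^2$ has components $4K^2$ when its index pairs are charged and $8B$ when they are neutral. The crossed charged block contains only the second kind. The crossed neutral block contains one of each, with the second entering through the exchange $P$.

Since $\Lambda$ is supported on symmetric tensors, the products in Eqs. (A.1) and (A.2) can be taken block by block. Finally, $\Lambda_{abcd}\Lambda_{abcd}=24\,{\rm tr}K^2$ and $\langle\Lambda\rangle=12\langle\phi\otimes\phi|K|\phi\otimes\phi\rangle$. Substituting and dividing by 12 yields Eqs. (3.2) and (3.3).
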